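\documentclass[twocolumn,pra,10pt]{revtex4}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Asymptotically Optimal Global Gate Sequences for Quantum Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine to leading order how many maximally entangling Mølmer-Sørensen (MS) gates are needed for the Clifford operations of quantum error correction, if every MS gate acts on all ions. Up to a relabeling of the ions, each Clifford isometry from $k$ to $n$ qubits can be realized exactly by $n+k+o(n)$ such gates, with one auxiliary ion and no measurement. With measurements, $n+k+1$ gates suffice. Almost all isometries require $n+k-o(n)$ gates, even if auxiliary ions, feed-forward and constant errors are allowed. The syndrome of a CSS code with $r$ independent stabilizers can be read out with $r+2$ gates, and $r$ are necessary. The first part of the paper treats arbitrary codes. The second part gives explicit sequences for the five qubit code and the Steane code, with fewer MS gates than those found earlier by numerical optimization.
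\end{abstract}

\maketitle

\section{Introduction}

A quantum error correction (QEC) code has to be decomposed into the operations which the hardware offers. For a string of trapped ions, a particularly simple entangling operation is a Mølmer-Sørensen (MS) gate \cite{MS} that couples all ions equally. Since single qubit gates are comparatively cheap, the number of MS gates is a natural measure of cost. Nebendahl \cite{Neb} showed that QEC circuits contain gauge freedoms and used them in a numerical search for short sequences for codes with three, five and seven qubits. Such a search does not extend to large codes, and it does not tell us how far its results are from the optimum.

Analytical constructions were found later. For MS gates that can be \emph{targeted} at any subset of the ions, the cost of an $n$ qubit Clifford unitary was reduced from $12n-18$ \cite{MN} to $6n-8$ \cite{vdW}, and the factorization into symplectic transvections \cite{Callan,PVT} implies $2n+1$. If all pair couplings are programmable, the cost is constant \cite{BMN}, and four diagonal layers are optimal \cite{NPBS}. For the \emph{untargeted} gates of Ref.~\cite{Neb}, the bound of Ref.~\cite{vdW} is $O(n^2/\log n)$. With variable angles, one diagonal layer can be built from $3n-2$ \cite{Raj} or $2.5n+2$ \cite{DH} untargeted gates, which together with Ref.~\cite{NPBS} gives $10n+8$. These constructions need no auxiliary ions.

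In this paper, we use untargeted gates with the single angle $\pi/2$ and find the optimal leading constant. We treat all Clifford isometries $V|\psi\rangle=C(|\psi\rangle\otimes|0\rangle^{\otimes n-k})$, where $C$ is a Clifford unitary. They comprise state preparation ($k=0$), the encoders of all stabilizer codes, and Clifford gates ($k=n$). Their worst case cost turns out to be $(1+o(1))(n+k)$. The lower bound also covers targeted gates. Hence, to leading order, the ability to hide ions from the MS gate is of no advantage in the worst case.

The paper is organized as follows. Section~\ref{sec:qec} introduces the operations and the degrees of freedom we exploit. Section~\ref{sec:lower} contains the lower bounds. The decompositions are presented in Sec.~\ref{sec:results}, first for general codes and then for the five qubit code and the Steane code. Appendix~\ref{app:ent} supplies an entanglement estimate, and App.~\ref{app:alg} explains the measurement-free algorithm in detail.

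\section{Quantum error correction with global gates}\label{sec:qec}

\subsection{Elementary operations}

We use the operations of Ref.~\cite{Neb}. Collective rotations and addressed $z$ rotations generate all single qubit gates, which we do not count. On $\nu$ ions, the MS gate is $X^2(\Theta)=\exp(-i\Theta S_x^2)$ with $S_x=\frac12\sum_jX_j$.

Write $S_x=\nu/2-h$, where the integer $h$ counts the ions in the state $|-\rangle$. Up to a collective rotation and a phase, the gate is $e^{-i\Theta h^2}$. For $\Theta=\pi/2$, this equals $1$ for even $h$ and $-i$ for odd $h$. Thus, as is well known \cite{MS,Mueller}, one MS gate realizes
\begin{equation}
R(P)=e^{i\pi P/4}=(1+iP)/\sqrt2 \label{eq:R}
\end{equation}
for any signed Pauli string $P$ of \emph{full weight}, i.e., without a letter $I$. Unless stated otherwise, ``gate'' means such an MS gate.

If an auxiliary readout ion starts in $|+\rangle$, then
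\begin{equation}
R(P\otimes Z)\,|\psi\rangle|+\rangle=\big(|\psi\rangle|+\rangle+iP|\psi\rangle|-\rangle\big)/\sqrt2 .\label{eq:read}
\end{equation}
Measuring this ion in the $Y$ basis measures $P$ with one gate \cite{LW}. Measuring it in the basis containing $\cos\alpha|+\rangle+\sin\alpha|-\rangle$ applies $e^{i\alpha P}$ or $Pe^{i\alpha P}$, and the known factor $P$ can be removed for free. When the readout ion is not needed, we keep it in $|0\rangle$ and give it the letter $Z$.

\subsection{Degrees of freedom}

The obstacle is that the strings we need contain identities. Two degrees of freedom help us to overcome it.

\subsubsection{Changing the frame}

We call a sequence of Pauli strings $P_1,\dots,P_m$ a \emph{block} if, at each position $j$, there is a letter $u_j\in\{X,Y,Z\}$ which none of the strings uses there. Any two strings form a block, and so does any sequence without the letter $Y$.

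Add an auxiliary \emph{parity ion} in the state $|0\rangle$. Let $\tilde P_i$ be $P_i\otimes I$ or $P_i\otimes Z$, whichever has odd weight. This choice is a gauge freedom, since both act as $P_i$ on the data. The string $U=u_1\otimes\dots\otimes u_n\otimes Y$ has full weight and differs from $\tilde P_i$ at every position. Hence, it anticommutes with $\tilde P_i$, and
\begin{equation}
W_i:=R(U)\tilde P_iR(U)^\dagger=iU\tilde P_i \label{eq:frame}
\end{equation}
has full weight. It follows that
\begin{equation}
R(\tilde P_m)\cdots R(\tilde P_1)=R(-U)\,R(W_m)\cdots R(W_1)\,R(U).\label{eq:block}
\end{equation}
So \emph{a block of length $m$ costs $m+2$ gates}, and the parity ion returns to $|0\rangle$. By Eq.~\eqref{eq:read}, any $R(P_i)$ in the block may be replaced by a measurement of $P_i$ or by $e^{i\alpha P_i}$ at the same cost.

Conjugating a Pauli operator by MS gates is a familiar technique \cite{Mueller,vdW}. The point of Eq.~\eqref{eq:block} is that one conjugation serves a whole block.

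\subsubsection{Relabeling the ions}

The MS gate treats all ions alike. Therefore, a permutation of the qubits can be tracked classically. For an encoder, this means that we choose which $k$ of the $n$ ions hold the input. For a unitary, it means that the qubits change their labels. We always say when this freedom is used.

\subsection{Fault-tolerance}

As in Ref.~\cite{Neb}, the sequences are not fault-tolerant, since one faulty MS gate may affect all ions. The logical rotations of Sec.~\ref{sub:logical} do, however, keep an incoming correctable error correctable.

\section{Lower bounds}\label{sec:lower}

\subsection{Encoders and Clifford gates}

Here, we admit a large class of protocols. They may use arbitrary single qubit gates, any number of auxiliary ions starting in a product state, targeted MS gates, single qubit measurements, resets and feed-forward. They may also choose the input and output ions.

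\begin{theorem}\label{thm:lower}
Let $N=n+k$ be sufficiently large. For all but a fraction $2^{-N}$ of the Clifford isometries from $k$ to $n$ qubits, every protocol which reaches entanglement fidelity $F$ with at most $m$ MS gates of angle $\pi/2$ obeys
\begin{equation}
m\ge N-6\sqrt{N\log_2N}-\log_2(1/F).\label{eq:lower}
\end{equation}
If the angles are multiples of $\pi/2^\ell$ with $\ell\geq1$, the bound holds for $\ell m$. For arbitrary angles and $\nu$ ions, it holds for $m\log_2(\nu+1)$.
\end{theorem}

To prove this, associate with an operator $K$ from $k$ to $n$ qubits the vector $|K\rangle=2^{-k/2}\sum_\xi|\xi\rangle\otimes K|\xi\rangle$ on $N$ qubits. Let $\gamma(V)$ be the maximum of $|\langle\phi|V\rangle|^2$ over all unit vectors $\phi$ that factorize into parts of at most two qubits, with any choice of the parts.

If $\Theta$ is a multiple of $\pi/2^\ell$, the function $e^{-i\Theta h^2}$ has period $\lambda=2^\ell$ in $h$. For any other angle, we may extend it periodically with $\lambda=\nu+1$. In both cases,
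\begin{equation}
e^{-i\Theta h^2}=\sum_{z=0}^{\lambda-1}c_z\,e^{2\pi izh/\lambda},\qquad\sum_z|c_z|^2=1,\label{eq:fourier}
\end{equation}
and each $e^{2\pi izh/\lambda}$ is a product of single qubit gates.

We measure the discarded ions at the end and pad every branch to $m$ gates with gates of angle zero. Inserting Eq.~\eqref{eq:fourier}, the Kraus operator for the measurement record $\mu$ becomes
\[
K_\mu=\sum_{z}c_{\mu,z}K_{\mu,z},\qquad\sum_z|c_{\mu,z}|^2=1,
\]
where $z$ now takes $\lambda^m$ values. For fixed $z$, the $K_{\mu,z}$ describe a protocol without entangling gates. Hence, $\sum_\mu\langle K_{\mu,z}|K_{\mu,z}\rangle=1$. Each ion carries at most one input and one output, so $|K_{\mu,z}\rangle$ factorizes into parts of at most two qubits. The Cauchy-Schwarz inequality gives
\begin{equation}
F=\sum_\mu|\langle V|K_\mu\rangle|^2\le\sum_{z,\mu}|\langle V|K_{\mu,z}\rangle|^2\le\lambda^m\gamma(V).
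\end{equation}
Appendix~\ref{app:ent} shows that $\log_2\gamma(V)\le-N+6\sqrt{N\log_2N}$ for all but a fraction $2^{-N}$ of the isometries. This proves the theorem.

\subsection{Error syndrome}\label{sub:synlower}

Suppose that only auxiliary ions are measured or reset. Then $r$ independent stabilizers require at least $r$ gates, however many auxiliary ions there are. The reason is that the gate \eqref{eq:R}, like a CNOT \cite{Eisert}, transmits at most one bit in a given direction.

In detail, up to single qubit gates each gate is
\[
R(P\otimes Q)=\Pi_+\otimes R(Q)+\Pi_-\otimes R(-Q),
\]
where $\Pi_\pm$ project onto the eigenspaces of the data operator $P$. After $m$ gates, the unnormalized state for the record $\mu$ is $\sum_zA_{\mu,z}|\psi\rangle\otimes|\phi_{\mu,z}\rangle$ with $z\in\{\pm\}^m$. Here, $\sum_z\|A_{\mu,z}\psi\|^2=1$ for each $\mu$, and $\sum_\mu\|\phi_{\mu,z}\|^2=1$ for each $z$. By Cauchy-Schwarz, the probability of $\mu$ is at most $\sum_z\|\phi_{\mu,z}\|^2$ for every input $\psi$. These bounds sum to $2^m$. Distinguishing $2^r$ syndromes with certainty therefore requires $m\ge r$.

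\section{Results}\label{sec:results}

\subsection{General codes}

Every stabilizer state is a graph state up to single qubit Clifford gates \cite{Schl,VDD}. Applying this to $|V\rangle$, we may assume that
\begin{equation}
V|\xi\rangle=2^{-n/2}\sum_\eta(-1)^{g(\xi,\eta)}|\eta\rangle,\label{eq:graph}
\end{equation}
with a quadratic polynomial $g$ over $\mathbb F_2$. Its bilinear part $\eta^TB\xi$ has rank $k$, because $B\xi=0$ implies $V|\xi\rangle\propto V|0\rangle$. Choose a set $L$ of $k$ output positions on which $B$ is invertible, and let $A$ contain the other $r=n-k$ positions. Then
\begin{equation}
G|\xi,\eta_A\rangle=2^{-k/2}\sum_{\eta_L}(-1)^{g(\xi,\eta)}|\eta_L,\eta_A\rangle\label{eq:G}
\end{equation}
is a Clifford unitary. It commutes with $Z_j$ for $j\in A$, and $V|\psi\rangle=G\,|\psi\rangle|+\rangle^{\otimes r}$.

\subsubsection{State preparation and diagonal gates}

Up to Pauli gates, a diagonal Clifford unitary on $n$ qubits is described by a symmetric binary matrix. Multiplying unitaries adds the matrices, and $R(Z^a)$ corresponds to $aa^T$. The diagonal entries can be changed for free. Taking for $a$ the first column, with its first entry set to one, removes all couplings of the first qubit. Repeating this, $n-1$ strings $Z^a$ suffice \cite{vdW}. They form a block, so \emph{every diagonal Clifford unitary costs at most $n+1$ gates}.

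For a graph state, the input is $|+\rangle^{\otimes n}$ and we may take $u_j=X$. Then the first gate $R(U)$ merely rotates the parity ion. Hence, \emph{every stabilizer state costs at most $n$ gates}.

\subsubsection{Encoders and Clifford gates}

\begin{theorem}\label{thm:upper}
Let $V$ be any Clifford isometry from $k$ to $n$ qubits.

(a) For a suitable placement of the $k$ input qubits on the $n$ data ions, $V$ can be realized exactly, with one auxiliary ion and no measurement, by at most
\begin{equation}
n+k+8\rho+38\label{eq:upper}
\end{equation}
gates. Here, $\rho=0$ for $k<32$ and $\rho=O(k/\log k)$ otherwise. The sequence can be computed in polynomial time.

(b) If the input is held by $k$ additional ions which may be measured, $n+k+1$ gates and one parity ion suffice.
\end{theorem}

By Theorem~\ref{thm:lower}, both counts are optimal to leading order. Part (a) is our main result and is proved in App.~\ref{app:alg}. The difficulty is that $G$ is a product of about $n+k$ operators $R(P)$ \cite{Callan}, but their strings are in general far from forming a few long blocks. We construct a factorization of almost the same length in which they do.

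Part (b) follows from the usual teleportation into a graph code. Prepare the $n$ output ions in $|+\rangle$ and apply the diagonal unitary $(-1)^{g(\xi,\eta)}$ to all $n+k$ ions. This costs $n+k+1$ gates. Measuring the input ions in the $X$ basis with result $s$ leaves $VZ^s|\psi\rangle$, which is $V|\psi\rangle$ up to a known Pauli operator.

If a Clifford unitary has to act in place with fixed labels, the four diagonal layers of Ref.~\cite{NPBS} give $4n+4$ gates without measurement. With measurements, we again reach $2n+2$, in the spirit of Ref.~\cite{KdS}. After multiplication by single qubit Cliffords, $G$ fixes no nontrivial Pauli string up to sign (App.~\ref{app:phases}, with $\Pi=1$). Let $P_1,\dots,P_{2n}$ be the operators $X_j,Z_j$ and expand
\[
G=\sum_{t\in\{0,1\}^{2n}}\omega(t)\,P_{2n}^{t_{2n}}\cdots P_1^{t_1}.
\]
All coefficients have the same modulus, since $|\mathrm{tr}(PG)|^2$ is a sum of signs over the fixed strings. They are the amplitudes of the stabilizer state $|G\rangle$ in the Bell basis. Thus, $\omega(t)$ is proportional to a quadratic sign times single bit phases \cite{DDM}.

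Now take $2n$ further ions in $|0\rangle$ and apply $R(P_i\otimes X_iZ^{c_i})$ for $i=1,\dots,2n$, where $c_i$ is supported on the further ions before the $i$th. These strings contain no $Y$ and form one block. Suitable $c_i$ and phase gates produce $\sum_t\omega(t)P_{2n}^{t_{2n}}\cdots P_1^{t_1}|\psi\rangle\otimes|t\rangle$. Measuring the further ions in the $X$ basis leaves $QGQ|\psi\rangle$ with a known Pauli string $Q$, which we correct.

\subsubsection{Stabilizer}

\begin{theorem}\label{thm:syn}
With one parity ion and one readout ion, the syndrome of an $[[n,k]]$ stabilizer code can be measured with $r+2$ gates if some set of $r=n-k$ generators forms a block. This includes all CSS codes. For every code, $r+2k+2$ gates suffice. At least $r$ gates are necessary if only auxiliary ions are measured or reset.
\end{theorem}

The first statement is Eq.~\eqref{eq:block} with measurements, and the last was shown in Sec.~\ref{sub:synlower}. For a general code, take the generators $s_j=GX_jG^\dagger$ with $j\in A$. Within $A$, the string $s_j$ has a letter $X$ or $Y$ at position $j$ only. For each $l\in L$, we can therefore choose a string $p_l$, consisting of $X_l$ and letters $Z$ on $A$, that anticommutes with exactly those generators which have $X$ or $Y$ at $l$. Conjugation by $R(p_l)$ turns these letters into $I$ or $Z$ and changes no other $X$ component.

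We apply the $k$ operators $R(p_l)$ in turn, measure the $r$ transformed generators and undo the $R(p_l)$. No $Y$ occurs on $L$, and at each position of $A$ only one string has $X$ or $Y$. So this is a single block of length $r+2k$.

\subsection{Five qubit code and Steane code}

Table~\ref{tab} compares our sequences with those of Ref.~\cite{Neb}, whose codewords and generators we use. The comparison concerns the number of MS gates only. The total MS angle for the two syndromes rises from $2\pi$ to $3\pi$ and from $3\pi$ to $4\pi$, so a device whose errors are governed by this angle may still prefer the earlier sequences. We do not improve the other sequences of Ref.~\cite{Neb}.

\begin{table}
\begin{tabular}{l|c|c}
Task & Ref.~\cite{Neb} & Here\\ \hline
Steane, $|0_L\rangle$ & 4 & 3\\
Steane, $\cos\alpha|0_L\rangle+\sin\alpha|1_L\rangle$ & 5 & 4\\ \hline
Five qubit, full syndrome & 8 & 6\\
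Steane, full syndrome & 24 & 8\\ \hline
Steane, logical $z$ rotation & 7 ($\pi/8$ gate) & 6 (any angle)\\
Five qubit, logical $z$ rotation & not found & 7 (any angle)
\end{tabular}
\caption{\label{tab}Number of MS gates acting on all ions. The first two rows need no auxiliary ion. In the other rows, we use two auxiliary ions and measure one of them. Reference~\cite{Neb} uses one for the syndromes (with angles $\pi/4$ and $\pi/8$) and none for the logical gates.}
\end{table}

\subsubsection{State preparation for logical qubits}

The Steane state $|0_L\rangle$ is the uniform superposition of the span of $s_1=0001111$, $s_2=0110011$ and $s_3=1010101$. Take the full weight strings
\begin{gather*}
P_1=ZZZXXXX,\qquad P_2=ZXXZZXX,\\ P_3=XZXZXZX.
\end{gather*}
Each $P_i$ adds $s_i$ to a basis state. Its letters $Z$ overlap evenly with every $s_j$ and oddly with $\mathbf 1=1111111$. Hence, for $b=0,1$,
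\begin{multline}
R(P_3)R(P_2)R(P_1)|b\mathbf 1\rangle\\=\frac1{\sqrt8}\sum_{t\in\{0,1\}^3}\big(i(-1)^b\big)^{t_1+t_2+t_3}\Big|b\mathbf 1+\sum_it_is_i\Big\rangle .\label{eq:steane}
\end{multline}
The qubits $4$, $2$ and $1$ carry the values $b+t_1$, $b+t_2$ and $b+t_3$. Applying $\mathrm{diag}(1,-i)$ to each of them turns Eq.~\eqref{eq:steane} into $|0_L\rangle$ for $b=0$ and into $i|1_L\rangle$ for $b=1$.

Three gates of angle $\pi/2$ are optimal. The state $|0_L\rangle$ has Schmidt rank $8$ between the qubits $1,2,4$ and the rest, and a gate \eqref{eq:R} at most doubles the Schmidt rank.

One further gate $R(X^{\otimes7})$ at the beginning, followed by a $z$ rotation of one ion, prepares $|\mathbf 0\rangle+e^{i\varphi}|\mathbf 1\rangle$ with any $\varphi$. Thus, four gates yield $|0_L\rangle+e^{2i\alpha}|1_L\rangle$, up to normalization. The transversal logical Hadamard and phase gates convert this state into $\cos\alpha|0_L\rangle+\sin\alpha|1_L\rangle$.

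\subsubsection{Stabilizer}

\paragraph{For the five qubit code,} the generators $XZZXI$ and its cyclic shifts contain no $Y$. We apply $R(Y^{\otimes6})$ to the data and the parity ion. By Eq.~\eqref{eq:frame}, the first generator becomes
\begin{equation}
W=-ZXXZY\otimes X,
\end{equation}
and the others follow by shifting the first five letters. We measure these four strings with Eq.~\eqref{eq:read} and apply $R(-Y^{\otimes6})$. This takes six gates.

\paragraph{For the Steane code,} we use $R(\pm Y^{\otimes8})$. The generators $IIIXXXX$ and $IIIZZZZ$ become
\begin{equation}
-YYYZZZZ\otimes X,\qquad-YYYXXXX\otimes X,
\end{equation}
and the other four transform letter by letter in the same way. This takes eight gates.

\subsubsection{Logical gates}\label{sub:logical}

In both codes, $Z_L=Z^{\otimes n}$ forms a block with the generators. Let the input be $E|\psi_L\rangle$, where $E$ is the identity or a single qubit Pauli error. The three $Z$ type generators of the Steane code, or the four generators of the five qubit code, reveal the sign $\sigma$ in $Z_LE=\sigma EZ_L$. We measure them and apply $e^{i\sigma\alpha Z_L}$ within the same block. The result is
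\begin{equation}
e^{i\sigma\alpha Z_L}E|\psi_L\rangle=E\,e^{i\alpha Z_L}|\psi_L\rangle ,
\end{equation}
so the error is not amplified. The cost is $3+1+2=6$ gates for the Steane code and $4+1+2=7$ for the five qubit code. The angle $\alpha$ enters only through one measurement basis.

\section{Conclusion}

We have shown that the worst case cost of a Clifford isometry from $k$ to $n$ qubits is $(1+o(1))(n+k)$ maximally entangling global MS gates. Up to a relabeling of the ions, this optimum is attained with one auxiliary ion and no measurement. For CSS codes, the cost of the syndrome is determined up to two gates. The underlying change of frame also reduces the MS counts for the five qubit code and the Steane code.

Two questions remain open. If the MS angles are unrestricted, our lower bound loses a logarithmic factor. And if neither relabeling nor measurement is allowed, we only know that the worst case cost of a Clifford unitary lies between $2n-o(n)$ and $4n+4$.

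\appendix

\section{Entanglement of typical isometries}\label{app:ent}

The quantity $\gamma$ is a variant of the geometric measure of entanglement, which has been studied for Haar random states \cite{GFE} and random graph states \cite{GHH}. We need it for isometries and for parts of two qubits, and we give a self-contained estimate using the moment method of Ref.~\cite{Harrow}.

Let $|g\rangle=2^{-N/2}\sum_x(-1)^{g(x)}|x\rangle$, where $g(x)=\sum_{i\le j}g_{ij}x_ix_j$ has uniformly random binary coefficients. For a unit vector $\phi$ and an integer $t$, averaging over $g$ gives
\begin{equation}
\mathbb E\,|\langle\phi|g\rangle|^{2t}\le2^{-Nt}\sideset{}{'}\sum_{x^1,\dots,x^{2t}}\ \prod_{s=1}^{2t}|\phi(x^s)|.
\end{equation}
The prime restricts the sum to those $N\times2t$ matrices, with columns $x^s$, whose rows are orthogonal to each other and to themselves over $\mathbb F_2$. Such rows lie in a self-dual code of length $2t$. There are at most $2^{2t^2}$ of these codes, since each has a $t\times2t$ generator matrix.

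In a self-dual code, the complement of an information set is again an information set. So, for a fixed code, the $t$ columns in one set range freely, and they are in bijection with the other $t$ columns. By Cauchy-Schwarz, each code contributes at most $1$ to the sum. Hence,
\begin{equation}
\mathbb E\,|\langle\phi|g\rangle|^{2t}\le2^{2t^2-Nt}.\label{eq:moment}
\end{equation}

Next, fix a partition into parts of at most two qubits and draw each factor of $\phi$ from the Haar measure. The average of $|\phi\rangle\langle\phi|^{\otimes t}$ is the tensor product of the projectors onto the symmetric subspaces of the parts, divided by its rank. This rank is at most $(t+1)^{2N}$. For every $\phi_0$ which factorizes in the same way, $\phi_0^{\otimes t}$ lies in the range of the projector. Therefore,
\[
|\langle\phi_0|g\rangle|^{2t}\le(t+1)^{2N}\int d\phi\,|\langle\phi|g\rangle|^{2t}.
\]
There are at most $N^N$ partitions. For $t<N$, Eq.~\eqref{eq:moment} thus gives $\mathbb E\,\gamma^t\le N^{3N}2^{2t^2-Nt}$. Set $t=\lceil\sqrt{N\log_2N}\rceil$ and call a state \emph{bad} if $\log_2\gamma>-N+6\sqrt{N\log_2N}$. By Markov's inequality, the fraction of bad states $|g\rangle$ is
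\[
\delta\le2^{-(1-o(1))N\log_2N}.
\]

Every stabilizer state arises from some $|g\rangle$ by one of $24^N$ products of single qubit Cliffords, and these preserve $\gamma$. So at most $24^N\delta\,2^{N(N+1)/2}$ stabilizer states are bad.

In total, there are $2^N\prod_{i=1}^N(2^i+1)$ stabilizer states \cite{AG}. Such a state belongs to an isometry exactly if no nontrivial stabilizer is supported on the $k$ input qubits. For a random stabilizer state, the expected number of such stabilizers is $(4^k-1)/(2^N+1)\le1-2^{-N}$. Hence, there are at least $2^{N(N+1)/2}$ isometries. The bad fraction among them is at most $24^N\delta$, which is below $2^{-N}$ for large $N$.

\section{Decomposition algorithm}\label{app:alg}

Here, we prove Theorem~\ref{thm:upper}(a). The algorithm runs in two passes. The first reduces $G$ to a diagonal unitary by about $3k/2$ strings which form few blocks. The second changes some letters $Z$ in these strings, such that the diagonal remainder becomes correspondingly cheap.

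\subsection{Notation}

We write Pauli strings modulo phases as binary vectors $v=(x(v),z(v))$, with $\langle v,w\rangle=1$ if they anticommute and $0$ otherwise. A Clifford unitary is determined, up to free Pauli gates, by a linear map $h$ that preserves this form. The operator $R(v)$ acts as the transvection
\begin{equation}
\tau_vw=w+\langle w,v\rangle v.
\end{equation}
For a set $T$ of positions, $\Lambda_T$ is the span of the $Z_j$ with $j\in T$, and $\Lambda$ is the span of all $Z_j$.

The space $\Fix(h)$ of fixed vectors satisfies $\im(h+1)=\Fix(h)^\perp$. We use the classical reduction step \cite{Callan}: if $(h+1)f=v$ and $\langle f,v\rangle=1$, then
\begin{equation}
\Fix(\tau_vh)=\Fix(h)\oplus\mathrm{span}(f).\label{eq:reduce}
\end{equation}
Indeed, $\tau_v$ fixes $\Fix(h)$ and maps $hf$ to $f$, while a transvection changes the dimension by at most one.

\subsection{First pass}

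We start with $h=G$ and repeatedly multiply by transvections from the left. At each stage, a set $T$ of positions is \emph{finished} and the others are \emph{active}. Each $Z_j$ with $j\in T$ is the image of the $Z$ operator of some input. The remaining inputs are \emph{open}. For an open input $i$, the vector $w_i=hZ_i$ commutes with $\Lambda_T$, so $x(w_i)$ is supported on the active positions. We maintain the invariant
\begin{center}
(I)\quad the square matrix with rows $x(w_i)$ is invertible.
\end{center}
Initially, $T=A$. Then (I) holds because, by Eq.~\eqref{eq:G}, this matrix is the inverse of the restriction of $B$ to $L$, up to transposition.

\subsubsection{Two kinds of moves}

An \emph{elimination} picks an open input $i$ and an active position $j$ with $x_j(w_i)=1$, and applies $\tau_v$ with $v=w_i+Z_j$. This fixes $\Lambda_T$ and maps $w_i$ to $Z_j$, so $j$ becomes finished. Any other $w_{i'}$ becomes $w_{i'}+x_j(w_{i'})v$. This is a step of Gaussian elimination and preserves (I).

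A \emph{helper} is any $\tau_c$ for which $x(c)$ vanishes on $T$. Let $w_c$ be the unique combination of the $w_i$ with $x(w_c)=x(c)$. For a nonzero combination $w$, the $x$ part of $\tau_cw$ vanishes only if $w=w_c$ and $\langle c,w\rangle=1$. Hence, (I) is preserved if
\begin{equation}
\langle c,w_c\rangle=0.\label{eq:psi}
\end{equation}

\subsubsection{One round}

Suppose that $m\ge32$ positions are active. Let $s\geq2$ be the largest even integer with $s4^s\le m$. A round finishes $s$ positions in three steps.

\emph{Selection.} Start with a pool of $s4^s$ active positions and repeat the following for $a=1,\dots,s$. By (I), the rows restricted to the pool have rank at least two, so one of them is not constant there. Call its vector $w_a$. Keep exactly half of the pool, such that $x(w_a)$ has a constant value $\epsilon_a$ on this half. Among the discarded positions, choose a \emph{target} $j_a$ at which the value is $\epsilon_a+1$. The chosen inputs are distinct, since earlier rows are constant on the pool. The final pool has $s2^s$ positions.

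\emph{Preparation.} Choose a helper $c_1$ whose $x$ part equals one on the targets and on the final pool and lies outside the span of the $x(w_a)$. This is possible, because more than $s$ other positions are active. The conditions $\langle c_1,w_a\rangle=\epsilon_a$ and Eq.~\eqref{eq:psi} are then independent linear equations for $z(c_1)$, and we solve them. After applying $\tau_{c_1}$, all $x(w_a)$ vanish on the final pool, and
\begin{equation}
x_{j_a}(w_a)=1,\qquad x_{j_b}(w_a)=0\quad\text{for }b>a.\label{eq:tri}
\end{equation}

By the pigeonhole principle, the final pool contains $s/2$ positions on which each $z(w_a)$ has a constant value $\zeta_a$. We call them \emph{reserved}. Let $c_2$ have the letter $Z$ on the reserved positions, letters $I$ or $Z$ on the targets, and $I$ elsewhere. By Eq.~\eqref{eq:tri}, the letters on the targets can be chosen such that $\langle c_2,w_a\rangle=\zeta_a$ for all $a$. The helper $\tau_{c_2}$ changes no $x$ part. Afterwards, all $w_a$ have the letter $I$ on the reserved positions. The two strings $c_1,c_2$ form a block.

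\emph{Triples.} For $a=1,3,\dots,s-1$, let $v$ and $v'$ be the vectors which the eliminations of $(w_a,j_a)$ and $(w_{a+1},j_{a+1})$ would use if we performed them now. On the targets, $x(v)$ equals one only at $j_a$, and $x(v')$ only at $j_{a+1}$. We first apply a helper $c$, defined as follows.
\begin{enumerate}
\item At each active position that is neither a target nor reserved, choose a letter of $c$ such that none of $c$, $v+c$ and $v'+c$ has $Y$ there. This excludes at most three of the four letters.
\item At $j_a$ and $j_{a+1}$, choose $I$ or $Z$ such that $\langle c,v\rangle=\langle c,v'\rangle=1$.
\item At one reserved position not used before, choose $X$ or $Y$ such that Eq.~\eqref{eq:psi} holds. The two choices give the same $w_c$ and different values of $\langle c,w_c\rangle$. They do not affect item 2, since $v$ and $v'$ have $I$ there.
\item Everywhere else, choose $I$.
\end{enumerate}
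Then we perform the two eliminations. Since $\tau_c$ fixes $Z_{j_a}$ and $Z_{j_{a+1}}$, their vectors are now $\tau_cv=v+c$ and $\tau_cv'=v'+c$. None of the three vectors has an $x$ component on a later target or a nontrivial letter on an unused reserved position. So Eq.~\eqref{eq:tri} and the identities on the unused reserved positions persist for the remaining $w_b$.

The $3s/2$ vectors of these triples form one block. At previously finished positions, only $I$ and $Z$ occur. At each target, only one vector has $X$ or $Y$. At a reserved position, only $I$ and the letter from item 3 occur. At all other positions, $Y$ is absent.

\subsubsection{Completing the pass}

A round finishes $\Omega(\log m)$ positions, so the number of rounds is $\rho=O(k/\log k)$. The at most $31$ positions left over are finished by plain eliminations, which exist by (I). Grouped in pairs, they form at most $16$ blocks. Thus, the first pass consists of at most $2\rho+16$ blocks.

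Let $\Pi$ be the permutation of the $k$ inputs after which every elimination pairs input $j$ with position $j$. This is the only place where we relabel. Further, we add $e=4\rho+3$ \emph{virtual} qubits on which $G$ acts trivially, and regard them as finished from the start. They are a computational device and need no ions. Let $T_0$ be the initial finished set, so $|T_0|=r+e$.

Consider any helper, and let $u$ be the number of helpers before it. Apart from the at most $2\rho$ preparation helpers, each earlier helper was followed by two eliminations. Hence, at this moment,
\begin{equation}
|T|\ge e+2(u-2\rho)=2u+3.\label{eq:budget}
\end{equation}

\subsection{Choosing the local phases}\label{app:phases}

We replace $G\Pi$ by $h_0=G\Pi D$, where $D$ is a product of free gates $\tau_{Z_j}$. This does not affect the first pass, since $D$ fixes $\Lambda$.

For every binary vector $\xi$, there is an $f$ with $x(f)=\xi$ and $(h_0+1)f\in\Lambda$, and it is unique modulo $\Lambda_{T_0}$. Indeed, the $x$ part of $(h_0+1)f$ vanishes on $T_0$ automatically. By (I), it can be cancelled on the other positions in exactly one way by adding operators $Z_i$ to $f$. Define the matrix $M$ by
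\[
M\xi=z\big((h_0+1)f\big).
\]
Replacing $h_0$ by $h_0\tau_{Z_j}$ replaces $f$ by $f+\xi_jZ_j$. This toggles $M_{jj}$ and changes no other entry.

Order the positions opposite to the order in which they are finished, with $T_0$ last. We choose the diagonal entries one by one such that all leading principal minors of $M$ equal one. This is possible, because the coefficient of the last diagonal entry in each minor is the preceding minor. As a result, $M$ is invertible on the complement of $T$, both for $T=\emptyset$ and for every finished set $T$ of the first pass. For these sets,
\begin{equation}
x(f)|_T=0,\ \ (h_0+1)f\in\Lambda_T\ \Longrightarrow\ f\in\Lambda_{T_0}.\label{eq:inj}
\end{equation}
In particular, $\Fix(h_0)=\Lambda_{T_0}$, and $h_0+1$ has rank $2(n+e)-(r+e)=n+k+e$.

For $y\in\Lambda_{T_0}^\perp=\im(h_0+1)$, let $f_y$ solve $(h_0+1)f_y=y$. It is unique modulo $\Lambda_{T_0}$, so $q(y)=\langle f_y,y\rangle$ is well defined. Expanding $\langle h_0f_y,h_0f_{y'}\rangle=\langle f_y,f_{y'}\rangle$ gives
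\begin{equation}
q(y+y')=q(y)+q(y')+\langle y,y'\rangle.\label{eq:polar}
\end{equation}
Thus, $q$ is linear on $\Lambda$, say $q(\kappa)=d\cdot z(\kappa)$. A virtual qubit $j$ is decoupled from the rest, so our choice forces $M_{jj}=1$. Then $h_0$ acts there as $\tau_{Z_j}$, and $d_j=1$.

\subsection{Second pass}

We now repeat the moves of the first pass, starting from $h_0$. Each helper $c$ is replaced by $c+\kappa$ with a suitable $\kappa\in\Lambda_T$, and each elimination uses the current vector $w_j+Z_j$. All these vectors commute with $\Lambda_T$. By induction, they differ from those of the first pass only by letters $Z$ on positions that are already finished. Hence, all eliminations remain possible and all blocks remain blocks.

We claim that the $\kappa$ can be chosen such that, after $t$ moves of which $u$ are helpers,
\begin{enumerate}
\item[(i)] $\Fix(h)=\Lambda_T\oplus\mathrm{span}(f_1,\dots,f_u)$ has dimension $|T_0|+t$, and
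\item[(ii)] the restrictions of $d,x(f_1),\dots,x(f_u)$ to $T$ are linearly independent.
\end{enumerate}
Both hold for $t=0$, the second because of the virtual qubits. An elimination preserves them, by Eq.~\eqref{eq:reduce} with $f=Z_j$ and because $T$ only grows.

Before treating a helper, we show that
\begin{equation}
(h+1)f_y=y\quad\text{for all }y\in\im(h+1).\label{eq:same}
\end{equation}
Let $E$ be the span of the $t$ vectors used so far. The image of $h+h_0$ lies in $E$, so $(h_0+1)\Fix(h)\subseteq E$. By (i), the left side has dimension $t$, and the two spaces are equal. If $(h+1)f=y$, then $(h_0+1)f\in y+E$. We can therefore add an element of $\Fix(h)$ to $f$ to obtain $f_y$, which proves Eq.~\eqref{eq:same}.

Now let $c$ be the next helper. For $y=c+\kappa$, we demand
\begin{equation}
\langle y,f_1\rangle=\dots=\langle y,f_u\rangle=0,\qquad q(y)=1.\label{eq:cond}
\end{equation}
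Since $\langle c,\kappa\rangle=0$, Eq.~\eqref{eq:polar} and (ii) show that these are $u+1$ independent linear equations for $\kappa$. They have $2^{|T|-u-1}$ solutions, which is at least $2^{u+2}$ by Eq.~\eqref{eq:budget}.

By Eq.~\eqref{eq:inj}, different solutions give different vectors $x(f_y)|_T$. The span of the vectors in (ii) has only $2^{u+1}$ elements. Hence, for some solution, $x(f_y)|_T$ lies outside this span. We choose this solution and set $f_{u+1}=f_y$, which preserves (ii).

Further, $y$ is orthogonal to $\Fix(h)$, so $y\in\im(h+1)$. Equation~\eqref{eq:same} and $q(y)=1$ allow us to apply Eq.~\eqref{eq:reduce}, which preserves (i). This proves the claim.

\subsection{Counting the gates}

After all $t$ moves, $h$ fixes every $Z_j$ and is a diagonal Clifford unitary. By (i), its symmetric matrix has rank $n+k+e-t$. A symmetric binary matrix of rank $p$ is a sum of at most $p+1$ matrices $aa^T$, and these can be found efficiently \cite{Lempel}. So $h$ is one further block of length at most $n+k+e-t+1$.

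Altogether, $h_0$ is a product of at most $n+k+e+1$ transvections in at most $2\rho+17$ blocks. All strings have $I$ or $Z$ on the virtual qubits. Deleting these letters changes no commutation relation and leaves a factorization on the $n$ physical qubits. By Eq.~\eqref{eq:block}, the number of gates is at most
\[
(n+k+4\rho+4)+2(2\rho+17)=n+k+8\rho+38.
\]
The same parity ion serves all blocks, and every step is linear algebra over $\mathbb F_2$ of polynomial size. This completes the proof.

\end{document}
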